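\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bal}{\mathfrak{b}}
\numberwithin{equation}{section}

\begin{document}

\title[Dirac and Helmholtz equations with sign-changing coefficients]
{A multiplicity theorem for strongly indefinite dual functionals with
applications to Dirac and Helmholtz equations with sign-changing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nonlinear Dirac equation
$$
D\psi=\big(H_+(x)-\tau H_-(x)\big)|\psi|^{p-2}\psi
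$$
on a closed $n$-manifold has infinitely many solutions for every bounded
coefficient $H\neq0$, every $2<p<\frac{2n}{n-1}$ and almost every $\tau>0$.
The word ``almost'' cannot be omitted. The sign of the energies is decided by
an explicit integral of the coefficient. We also obtain results for every
value of the parameter: for first order Hamiltonian systems, and for the
nonlinear Helmholtz equation, where we answer a question of Mandel, Scheider
and Ye\c{s}il for continuous coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a self-adjoint differential operator, $p>2$, and let $H$ be a bounded
function. Solutions of
$$
Lu=H(x)|u|^{p-2}u
$$
are critical points of $\frac12\int\langle Lu,u\rangle-\frac1p\int H|u|^p$, and the
energy of a solution equals $\left(\frac12-\frac1p\right)\int H|u|^p$. Both terms of
the functional can be indefinite. There is a well developed theory as long as
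only one of them is indefinite in infinitely many directions.

If $L$ is bounded below and has compact resolvent, a change of sign of $H$ can be
handled because the negative space of $L$ is finite-dimensional. We refer to
\cite{AT,BCN} for elliptic equations and to \cite{GM,La} for second order
Hamiltonian systems. If the spectrum of $L$ is unbounded in both directions but
$H$ is positive, one can use the linking and pseudo-index theorems of
\cite{Be,BR}, which originate in the work of Rabinowitz \cite{R} on first order
Hamiltonian systems.

We are interested in the remaining case. Our main example is
\begin{equation}\label{eq:dirac}
D\psi-\lambda\psi=H(x)|\psi|^{p-2}\psi\quad\text{on }M,
\end{equation}
where $D$ is a Dirac operator on a closed manifold $M$. Equations of this type
describe stationary states of self-interacting Dirac fields, see \cite{ELS}, and
$H$ changes sign when the medium has both focusing and defocusing parts. For
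positive $H$ and subcritical $p$, infinitely many solutions were found by Isobe
\cite{I}, and through Rabinowitz--Floer homology by Maalaoui and Martino
\cite{MM}. For the critical exponent see \cite{BX}. A different kind of sign
change, produced by two competing nonlinear terms, is studied in \cite{BBS} for
homoclinic orbits of first order systems. We do not know of any earlier existence
theorem for \eqref{eq:dirac} that allows a general sign-changing $H$.

Two difficulties appear at once. The functional is no longer bounded above on the
negative space of $D$, so the usual linking sets are lost. Moreover, the energy
does not control any norm, since the contributions of $\{H>0\}$ and $\{H<0\}$ may
cancel. Example \ref{ex} shows that nontrivial solutions may in fact be absent.

The closest earlier work is that of Mandel, Scheider and Ye\c{s}il \cite{MSY} on
the Helmholtz equation $-\Delta u-\omega^2u=(\lambda H_+-H_-)|u|^{p-2}u$ in $\R^n$,
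where $H_\pm:=\max\{\pm H,0\}$. They extend the dual method of Ev\'equoz and Weth
\cite{EW} to sign-changing coefficients. Their dual functional has to be concave
in the variable supported in $\{H\le0\}$, which is the case when this set has a
small diameter. They obtain one solution for almost every $\lambda$ above a
threshold $\lambda_0$, and they leave open both the exceptional values and the
range $\lambda\le\lambda_0$. For a Dirac operator this concavity fails, however
small the set $\{H<0\}$ is.

We use the dual functional of \cite{MSY}, but we replace concavity by a counting
argument. The focusing part of $H$ raises the cohomological index of a sublevel
set, and the defocusing part lowers it. We compute the leading order of both
effects and show that their interaction is of lower order. Unless they are exactly
balanced, this gives infinitely many minimax levels. Compactness then comes from
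the monotonicity trick of Struwe and Jeanjean \cite{St,J}.

We now state the assumptions.
\begin{itemize}
\item[(D)] $M$ is a closed connected Riemannian manifold of dimension $n\ge1$, and
$D$ is a formally self-adjoint first order operator with smooth coefficients on a
Euclidean vector bundle over $M$. In local coordinates and orthonormal frames its
principal part $\sum_l\Gamma_l(x)\partial_l$ satisfies
$\left(\sum_l\Gamma_l(x)\xi_l\right)^2=-|\xi|^2$.
\item[(P)] $2<p<\frac{2n}{n-1}$ (any $p>2$ if $n=1$), and $H\in L^\infty(M)$,
$H\ne0$.
\end{itemize}
Hermitian bundles are regarded as real ones. Thus (D) covers the Dirac operator of
a spin manifold with arbitrary smooth gauge fields, mass terms and potentials.
The operator $D$ may have a kernel. We put
$$
H_\tau:=H_+-\tau H_-,\qquad \gamma:=\frac{2n}{2n-(n-1)p},\qquad
\bal(H):=\int_M \left(H_+^\gamma-H_-^\gamma\right)dx .
$$
Note that $\bal(H_\tau)=0$ for at most one $\tau>0$.

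\begin{Th}\label{th:tau}
Assume (D) and (P). For almost every $\tau>0$ the equation
\begin{equation}\label{eq:tau}
D\psi=H_\tau(x)|\psi|^{p-2}\psi
\end{equation}
has a sequence of solutions in $H^{1/2}$ whose energies tend to $+\infty$ if
$\bal(H_\tau)>0$, and to $-\infty$ if $\bal(H_\tau)<0$.
\end{Th}

For smaller exponents we may fix the coefficient and vary the frequency instead.

\begin{Th}\label{th:lambda}
Assume (D), (P), $p<2+\frac2n$ and $\bal(H)\neq0$. For almost every
$\lambda\in\R$, equation \eqref{eq:dirac} has a sequence of solutions in $H^{1/2}$
whose energies tend to $\operatorname{sgn}(\bal(H))\cdot\infty$.
\end{Th}

In dimension one, $\gamma=1$, and the exceptional set can be removed. Let $J$ be the
standard symplectic matrix.

\begin{Th}\label{th:ham}
Let $p>2$ and let $A(t)$ be a smooth $T$-periodic symmetric matrix. Let
$H\in L^\infty(\R)$ be $T$-periodic, with $H\neq0$ almost everywhere and
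$\int_0^TH\,dt\ne0$. Then the Hamiltonian system
\begin{equation}\label{eq:ham}
J\dot z+A(t)z=H(t)|z|^{p-2}z
\end{equation}
has a sequence of $T$-periodic solutions with unbounded energies.
\end{Th}

\begin{Ex}\label{ex}
Let $M=\R/2\pi\Z$ and $D=-\mathrm{i}\frac{d}{dt}$, acting on complex functions.
Every solution of \eqref{eq:dirac} has a constant modulus $\rho$, and a solution
with $\rho>0$ exists if and only if
$$
2\pi\lambda+\rho^{p-2}\int_0^{2\pi}H\,dt\in2\pi\Z .
$$
If $\bal(H)=0$ and $\lambda\notin\Z$, only the trivial solution remains. Hence
``almost every'' cannot be replaced by ``every'' in Theorem \ref{th:tau}, and the
condition $\bal(H)\ne0$ cannot be dropped from Theorems \ref{th:lambda} and
\ref{th:ham}.
\end{Ex}

For $n\ge2$ we do not decide whether the exceptional sets in Theorems \ref{th:tau}
and \ref{th:lambda} can contain a parameter at which the coefficient is not
balanced. Nor do we know whether Theorem \ref{th:lambda} holds for all subcritical
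exponents.

Our last result concerns the Helmholtz equation. Let $n\ge3$, $\omega>0$ and
$\frac{2(n+1)}{n-1}\le p<\frac{2n}{n-2}$. Let $\bR$ be the convolution with the real
part of the outgoing fundamental solution of $-\Delta-\omega^2$. As in
\cite{EW,MSY}, we look for $u\in L^p(\R^n)$ with
\begin{equation}\label{eq:helm}
u=\bR\left(H_\tau|u|^{p-2}u\right).
\end{equation}
Such a function solves $-\Delta u-\omega^2u=H_\tau|u|^{p-2}u$. The parameter of
\cite{MSY} is $\lambda=1/\tau$, after a rescaling of $u$. We use the following
conditions.
\begin{itemize}
\item[(H1)] $H\in L^\infty(\R^n)$ tends to $0$ at infinity, $H_+\neq0$, and $H\ge0$
outside a ball $B_R$.
\item[(H2)] There is $\delta>0$ such that $H\ge\delta$ in
$B_{R+\delta}\setminus B_R$. Moreover, $\omega^2$ is not an eigenvalue of the
Dirichlet form on $Y:=\{y\in H^1_0(B_R): Hy=0\}$.
\end{itemize}

\begin{Th}\label{th:helm}
Under (H1), equation \eqref{eq:helm} has a sequence of solutions with energies
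tending to $+\infty$ for almost every $\tau>0$. Under (H1) and (H2), this holds for
every $\tau>0$.
\end{Th}

Suppose that $H$ is continuous, tends to $0$ at infinity, and that $\{H\le0\}$ is
bounded. Then (H1) and (H2) hold if $\{H=0\}$ is a null set. They also hold under
the assumption of \cite[Corollary 1.2]{MSY}, that
$\omega\operatorname{diam}\{H\le0\}$ does not exceed the first zero of the Bessel
function $Y_{(n-2)/2}$. Indeed, this zero precedes the first zero of $J_{(n-2)/2}$,
so all eigenvalues in (H2) are larger than $\omega^2$. For continuous coefficients
that corollary therefore extends to all $\lambda>0$, with infinitely many solutions.

Section \ref{sect:abstract} contains the abstract multiplicity theorem. In Section
\ref{sect:functional} we bring our equations into its form. The index count is
carried out in Section \ref{sect:index}, and the a priori bounds are proved in
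Section \ref{sect:bounds}. Section \ref{sect:existence} completes the proofs.

Throughout, $|\cdot|_t$ is the $L^t$-norm, $\langle\cdot,\cdot\rangle$ denotes both
the pointwise and the $L^2$-pairing, and $C$ is a positive constant that may change.
We write $p':=\frac{p}{p-1}$ and $r:=\frac{p}{p-2}$, so that
$\frac1{p'}-\frac1p=\frac2{p'}-1=\frac1r$.

\section{Cohomological index and critical point theory}\label{sect:abstract}

Let $i(A)$ be the $\Z_2$-cohomological index of Fadell and Rabinowitz \cite{FR} of a
compact symmetric set $A\not\ni0$ in a normed space. We need the following
properties, see \cite[Proposition 2.12]{PAO}.
\begin{itemize}
\item[(i1)] If there is an odd continuous map $A\to A'$, then $i(A)\le i(A')$. The
unit sphere of $\R^m$ has index $m$, and $i(\emptyset)=0$.
\item[(i2)] $i(A\cup A')\le i(A)+i(A')$, and $A$ has a closed symmetric
neighbourhood with the same index.
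\item[(i3)] The suspension of $A$ has index $i(A)+1$.
\end{itemize}
By (i1) and (i2), every odd continuous map $F:A\to\R^m$ satisfies
\begin{equation}\label{eq:codim}
i\left(A\cap F^{-1}(0)\right)\ge i(A)-m .
\end{equation}
For a continuous, even, $2$-homogeneous function $q$ on a normed space and $s>0$ we
define
$$
\nu(s,q):=\sup\{i(A): A\text{ is a compact symmetric subset of the unit sphere, }
q\ge1/s\text{ on }A\}.
$$

Let $\Omega$ be a measurable subset of a Riemannian manifold, divided into disjoint
measurable parts $\Omega_+$ and $\Omega_-$. Put $X:=L^{p'}(\Omega;\R^N)$ with the norm
$\|\cdot\|:=|\cdot|_{p'}$. We write $v_\pm:=1_{\Omega_\pm}v$, which gives a splitting
$X=X_+\oplus X_-$. For $\theta\in I:=[\theta_0,\theta_1]$ let $\mu_\theta>0$, and let
$T_\theta:X\to X^*=L^p$ be a compact symmetric operator. Set
$$
\Psi_\theta(v):=|v_+|^{p'-2}v_+-\mu_\theta|v_-|^{p'-2}v_-,\quad
G_\theta(v):=\|v_+\|^{p'}-\mu_\theta\|v_-\|^{p'},\quad
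q_\theta(v):=\langle T_\theta v,v\rangle .
$$
Given a finite-dimensional subspace $Z\subset X^*$, we look for critical points of
$\frac1{p'}G_\theta-\frac12q_\theta$ on $Z^\perp$, that is, for solutions of
\begin{equation}\label{eq:abs}
v\in Z^\perp,\qquad \Psi_\theta(v)-T_\theta v\in Z .
\end{equation}

We approximate by step functions. For each $j$ take finitely many disjoint sets of
finite positive measure, each contained in $\Omega_+$ or in $\Omega_-$. Let
$V_j=V_j^+\oplus V_j^-$ consist of the functions that are constant on these sets and
zero elsewhere. We choose them so that $V_j\subset V_{j+1}$ and $\bigcup_jV_j$ is dense
in $L^p$ and in $L^{p'}$. The averaging projections $P_j$ onto $V_j$ are contractions
in both spaces and converge strongly to the identity. Put $d_j:=\dim V_j^-$ and
$W_j:=V_j\cap Z^\perp$. Since $\Psi_\theta(V_j)\subset V_j$, the critical points of
the functional restricted to $W_j$ are the solutions of
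\begin{equation}\label{eq:gal}
v\in W_j,\qquad \Psi_\theta(v)-P_jT_\theta v\in P_jZ .
\end{equation}

We make three assumptions.
\begin{itemize}
\item[(A1)] For each $\theta\in I$ there are continuous functions
$g_\theta,e_\theta:X\to[0,\infty)$, homogeneous of degrees $p'$ and $2$, such that
$$
G_{\theta-h}\ge G_\theta+hg_\theta,\qquad q_{\theta-h}\le q_\theta-he_\theta
\qquad\text{for }0\le h\le\theta-\theta_0 .
$$
Moreover, $g_\theta(v)+e_\theta(v)>0$ whenever $v\ne0$ and $G_\theta(v)=0$.
\item[(A2)] For each $\theta\in I$ and $C>0$, the solutions of \eqref{eq:gal} with
$|G_\theta(v)|+g_\theta(v)+e_\theta(v)\le C$ are bounded in $X$, uniformly in $j$.
\item[(A3)] Let $\sigma:=\mu_{\theta_0}^{2/p'}$. For every $k$ there is $s>0$ such that
$$
\mathcal C_j(s):=\left\{v\in V_j:\ \|v\|=1,\
\|v_+\|^2-\sigma\|v_-\|^2\le s\,q_{\theta_0}(v)\right\}
$$
has index at least $d_j+k$ for all large $j$.
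\end{itemize}

\begin{Th}\label{th:abstract}
Assume (A1)--(A3). There are numbers $0<a_k\le b_k<\infty$ with $a_k\to\infty$ such
that, for almost every $\theta\in I$ and every $k\ge1$, problem \eqref{eq:abs} has a
solution with $a_k\le G_\theta(v)\le b_k$.
\end{Th}

\begin{proof}
\textbf{Step 1.} \textit{The minimax levels.}
Let $U_\theta:=\{G_\theta>0,\ q_\theta>0\}$ and
$$
\Lambda_\theta(v):=\begin{cases}
0&\text{if }G_\theta(v)\le0,\\
G_\theta(v)^{2/p'}/q_\theta(v)&\text{if }v\in U_\theta,\\
+\infty&\text{otherwise.}
\end{cases}
$$
This function is even and $0$-homogeneous. It is of class $\mathcal C^1$ on
$U_\theta$, and nonincreasing in $\theta$ by (A1). The sets
$\Sigma_j(s,\theta):=\{v\in W_j:\|v\|=1,\ \Lambda_\theta(v)\le s\}$ are compact. Define
$$
s_k^j(\theta):=\inf\{s>0:\ i(\Sigma_j(s,\theta))\ge d_j+k\},
$$
a nonincreasing function of $\theta$.

Since $2/p'>1$, we have $G_{\theta_0}(v)^{2/p'}\le\|v_+\|^2-\sigma\|v_-\|^2$ whenever
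$G_{\theta_0}(v)>0$. Thus $\mathcal C_j(s)\cap Z^\perp\subset\Sigma_j(s,\theta_0)$. We
apply (A3) with $k+\dim Z$ and use \eqref{eq:codim}. This gives $S_k<\infty$ and $j_k$
such that $s_k^j\le S_k$ on $I$ for $j\ge j_k$.

Conversely, suppose that $i(\Sigma_j(s,\theta))\ge d_j+k$. By \eqref{eq:codim}, the set
$\Sigma_j(s,\theta)\cap V_j^+$ has index at least $k$, and
$q_{\theta_1}\ge q_\theta\ge1/s$ on it. Hence
$$
s_k^j(\theta)\ge\alpha_k:=\inf\{s:\nu(s,q_{\theta_1}|_{X_+})\ge k\}>0 .
$$
As $T_{\theta_1}$ is compact, for every $s$ we have $|q_{\theta_1}|<1/s$ on the unit
sphere of some closed subspace of finite codimension. So $\nu(s,q_{\theta_1}|_{X_+})$
is finite by \eqref{eq:codim}, and $\alpha_k\to\infty$.

\textbf{Step 2.} \textit{Let $j\ge j_k$ and let $s_k^j$ be differentiable at an
interior point $\theta$. Put $s:=s_k^j(\theta)$, $\ell:=|(s_k^j)'(\theta)|+2$ and
$B:=2(\ell+1)/s$. Then \eqref{eq:gal} has a solution with}
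\begin{equation}\label{eq:step2}
G_\theta(v)=s^r,\qquad g_\theta(v)+e_\theta(v)\le Bs^r .
\end{equation}
We omit the subscript $\theta$. The set
$$
\cR:=\left\{v\in W_j\cap U:\ \|v\|=1,\ \frac s2\le\Lambda(v)\le2s,\
\frac{g(v)}{G(v)}+\frac{e(v)}{q(v)}\le B\right\}
$$
is compact. Indeed, at a limit point outside $U$ we would have $G=q=0$, hence
$g=e=0$, contrary to (A1).

For small $h>0$ the set $A_h:=\Sigma_j(s+\ell h,\theta-h)$ has index at least $d_j+k$,
and $\Lambda\le s+\ell h$ on it. If $v\in A_h$ and $\Lambda(v)\ge s-h$, then $v\in U$,
and (A1) gives
$$
1+\frac{(\ell+1)h}{s-h}\ge\frac{\Lambda_{\theta-h}(v)}{\Lambda(v)}
\ge\left(1+h\frac{g(v)}{G(v)}\right)\left(1+h\frac{e(v)}{q(v)}\right).
$$
So $v\in\cR$ when $h$ is small.

Suppose that $\Lambda|_{W_j}$ has no critical point in $\cR\cap\{\Lambda=s\}$. Then it
has none in a compact set $\cR\cap\{|\Lambda-s|\le\delta_0\}$. Take an odd
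pseudo-gradient field near this set, cut off so that it has compact support in
$W_j\cap U$. The time-one map $\eta$ of the descending flow is odd, does not increase
$\Lambda$, and decreases it by at least some $\delta_1>0$ on this compact set. For
small $h$ it follows that $\Lambda\le s-h$ on $\eta(A_h)$. After normalization, (i1)
gives $i(\Sigma_j(s-h,\theta))\ge d_j+k$, which contradicts the definition of $s$.

Thus there is a critical point in $\cR\cap\{\Lambda=s\}$. We multiply it by the
positive number for which $G(v)=q(v)$. Then $\frac1{p'}G'(v)=\frac12q'(v)$ on $W_j$,
which is \eqref{eq:gal}. Also $s=G(v)^{1/r}$, and \eqref{eq:step2} follows.

\textbf{Step 3.} \textit{Passage to the limit.}
By monotonicity, $\int_I|(s_k^j)'|\,d\theta\le S_k$ for $j\ge j_k$. Fatou's lemma shows
that, for almost every $\theta$ and all $k$, the functions $s_k^j$, $j\ge j_k$, are
differentiable at $\theta$ and $\liminf_j|(s_k^j)'(\theta)|<\infty$. Fix such a
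$\theta$ and $k$. By Step 2 and (A2), along a subsequence there are bounded solutions
$v_j$ of \eqref{eq:gal} with $\alpha_k^r\le G_\theta(v_j)\le S_k^r$.

Write $\Psi_\theta(v_j)=P_j(T_\theta v_j+z_j)$ with $z_j\in Z$. Since $P_j$ tends to the
identity uniformly on the unit ball of $Z$, the $z_j$ are bounded. By compactness,
$\Psi_\theta(v_j)$ converges in $L^p$ along a further subsequence. The map
$\Psi_\theta:L^{p'}\to L^p$ is a homeomorphism, so $v_j$ converges in $X$ to a solution
of \eqref{eq:abs}. We take $a_k:=\alpha_k^r$ and $b_k:=S_k^r$.
\end{proof}

\section{Functional setting}\label{sect:functional}

Assume (D) and (P). Then $r>n$, and we put
$$
\beta:=1-\frac nr\in(0,1),\qquad\text{so that}\qquad\gamma=\frac{2n}{p\beta}.
$$
The embeddings $H^{1/2}\subset L^p$ and $L^{p'}\subset H^{-1/2}$ are compact. Let $K$ be
the inverse of $D$ on $(\ker D)^\perp$, extended by zero on $\ker D$. It is a
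self-adjoint classical pseudodifferential operator of order $-1$, whose principal
symbol is the inverse of that of $D$.

Set $\Omega_\pm:=\{\pm H>0\}$ and $w:=|H|^{1/p}$, and trivialize the bundle by a
measurable orthonormal frame. To treat \eqref{eq:tau} we choose
\begin{equation}\label{eq:fam1}
\theta=\mu_\theta=\tau^{1-p'},\qquad T_\theta=wKw,\qquad Z=w\ker D .
\end{equation}
Let $v$ solve \eqref{eq:abs}, say $\Psi_\theta(v)=wK(wv)+w\zeta$ with $\zeta\in\ker D$.
Then $\psi:=K(wv)+\zeta$ satisfies $D\psi=wv$ and $w\psi=\Psi_\theta(v)$. Inverting the
last relation gives $wv=H_\tau|\psi|^{p-2}\psi$. Hence $\psi$ solves \eqref{eq:tau}, and
\begin{equation}\label{eq:energy}
G_\theta(v)=\langle\psi,wv\rangle=\int H_\tau|\psi|^p\,dx .
\end{equation}
Condition (A1) holds with $g_\theta(v)=\|v_-\|^{p'}$ and $e_\theta=0$. Condition (A2) is
then immediate, and $\sigma=\tau_1^{-2/p}$, where $\tau_1$ is the largest value of
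$\tau$ in the interval considered.

To treat \eqref{eq:dirac} we take a compact interval $I$ without eigenvalues of $D$, and
\begin{equation}\label{eq:fam2}
\theta=\lambda,\qquad\mu_\theta=1,\qquad T_\theta=wK_\lambda w,\qquad
K_\lambda:=(D-\lambda)^{-1},\qquad Z=\{0\}.
\end{equation}
There is $c>0$ such that
$\frac1{t-\lambda}-\frac1{t-\lambda+h}\ge\frac{ch}{(t-\lambda)^2}$ for all eigenvalues
$t$ of $D$ and all $\lambda-h\le\lambda$ in $I$. By the spectral theorem, (A1) holds with
$g_\theta=0$ and $e_\theta(v)=c|K_\lambda(wv)|_2^2$, which is positive for $v\ne0$.

For the Helmholtz equation we use \eqref{eq:fam1} with $\bR$ in place of $K$ and
$Z=\{0\}$. The operator $\bR:L^{p'}(\R^n)\to L^p(\R^n)$ is bounded \cite{KRS}, and
$w\bR w:L^{p'}\to L^p$ is symmetric and compact when $H$ tends to $0$ at infinity
\cite[Lemma 4.1]{EW}. As above, (A1) and (A2) hold, and $u=\bR(wv)$ satisfies
\eqref{eq:helm} and \eqref{eq:energy}.

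Finally we fix a flat model for $D$. The Clifford matrices of an orthonormal coframe
generate an orthogonal representation of a fixed finite group. Its character is
locally constant on the coframe bundle, and $M$ is connected. So there are constant
skew matrices $\Gamma_1,\dots,\Gamma_n$ such that every point of $M$ has normal
coordinates and an orthonormal frame in which the principal part of $D$ at that point is
$D_0:=\sum_l\Gamma_l\partial_l$. A fundamental solution of $D_0$ is
$$
E(x):=-\frac1{|S^{n-1}|\,|x|^n}\sum_l\Gamma_lx_l .
$$

\section{Counting the index - verification of (A3)}\label{sect:index}

Define
$$
\cW(q):=\limsup_{s\to\infty}s^{-n}\nu(s,q).
$$
This quantity is monotone in $q$, and $\cW(cq)=c^n\cW(q)$ for $c>0$. If $q=q'\circ L$
with a linear contraction $L$, then $\nu(s,q)\le\nu(s,q')$ by (i1). In particular, if
$q(v)$ depends only on the restriction of $v$ to a set, we may compute $\nu$ in $L^{p'}$
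of that set or of any larger one.

By (i2), $\nu(s,q_1+q_2)\le\nu(s/t,q_1)+\nu(s/(1-t),q_2)$ for $0<t<1$. Optimizing in $t$
we find
\begin{equation}\label{eq:triangle}
\cW(q_1+q_2)^{\frac1{n+1}}\le\cW(q_1)^{\frac1{n+1}}+\cW(q_2)^{\frac1{n+1}} .
\end{equation}
Thus $\cW(q_1)^{1/(n+1)}$ and $\cW(q_2)^{1/(n+1)}$ differ by at most
$\cW(|q_1-q_2|)^{1/(n+1)}$. This is a nonlinear version of the perturbation argument of
Birman and Solomyak \cite{BS}. The next proof uses thresholding, as in the theory of
nonlinear widths \cite{DKLT}.

\begin{Lem}\label{lem:width}
If $2<p<\frac{2n}{n-1}$, then $\cW\big(\|\cdot\|^2_{H^{-1/2}}\big)<\infty$ on $L^{p'}(M)$.
\end{Lem}

\begin{proof}
Consider functions $f\in L^{p'}([0,1]^n;\R^N)$ with $|f|_{p'}\le1$. For every integer
$m\ge0$ we construct an odd continuous map $F$, with at most $C2^{mn}$ real components,
such that
\begin{equation}\label{eq:F}
F(f)=0\quad\Longrightarrow\quad\|f\|^2_{H^{-1/2}(\R^n)}\le C2^{-m}.
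\end{equation}
By a partition of unity and \eqref{eq:codim}, this gives $\nu(s)\le Cs^n$ for $s\ge1$.

Let $E_j$ be the averaging operator over the dyadic cubes of side $2^{-j}$. The first
block of $F(f)$ is $E_mf$. Fix $\eps>0$ with $n+\eps<r$. For $j>m$ put
$$
k_j:=2^{mn-\eps(j-m)},\qquad t_j:=2^{(n+\eps)(j-m)/p'} .
$$
Since $|E_jf|_{p'}\le1$ and $k_j2^{-jn}t_j^{p'}=1$, we have $|E_jf|>t_j$ on at most
$\lfloor k_j\rfloor$ cubes. Apply the odd continuous map $x\mapsto(|x|-t_j)_+\,x/|x|$ to
each of the $2^{jn}$ values of $E_jf$. The resulting vector has at most
$N\lfloor k_j\rfloor$ nonzero entries. Multiply it by a Vandermonde matrix with
$N\lfloor k_j\rfloor$ rows and distinct nodes, which annihilates no nonzero vector of
this kind. The product is the next block of $F(f)$. It is empty when $k_j<1$, and the
total number of components is at most $N2^{mn}+N\sum_jk_j\le C2^{mn}$.

If $F(f)=0$, then $E_mf=0$ and $|E_jf|_\infty\le t_j$ for all $j>m$. Hence
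$$
|E_jf|_2^2\le t_j^{2-p'}=2^{(n+\eps)(j-m)/r}.
$$
For $g\in H^{1/2}(\R^n)$, the fractional Poincar\'e inequality on dyadic cubes gives
$|(E_j-E_{j-1})g|_2\le C2^{-j/2}\|g\|_{H^{1/2}}$. Also $E_jg\to g$ in $L^p([0,1]^n)$.
Therefore
$$
|\langle f,g\rangle|\le\sum_{j>m}|\langle E_jf,(E_j-E_{j-1})g\rangle|
\le C\|g\|_{H^{1/2}}\sum_{j>m}2^{-\frac j2+\frac{(n+\eps)(j-m)}{2r}}
\le C2^{-\frac m2}\|g\|_{H^{1/2}},
$$
which proves \eqref{eq:F}.
\end{proof}

Fix $p_1\in\left(p,\frac{2n}{n-1}\right)$ and define $\rho<\infty$ by
$\frac1{p_1'}=\frac1{p'}+\frac1\rho$. For a bounded operator $B:H^{-1/2}\to H^{1/2}$ let
$\|B\|_e$ be its distance from the operators of finite rank. If $B$ is a classical
pseudodifferential operator of order $-1$, then $\|B\|_e$ is at most a fixed multiple of
the maximum of its principal symbol on the unit cosphere bundle, see \cite{KN}.

\begin{Lem}\label{lem:pert}
For bounded real functions $f,g$ on $M$,
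\begin{equation}\label{eq:pert}
\cW\big(v\mapsto|\langle B(fv),gv\rangle|\big)\le C\big(\|B\|_e\,|f|_\rho\,|g|_\rho\big)^n,
\end{equation}
with $C$ independent of $B,f,g$. If $fg=0$, then
$\cW\big(v\mapsto|\langle K(fv),gv\rangle|\big)=0$.
\end{Lem}

\begin{proof}
We may assume that $|f|_\rho=|g|_\rho=1$. Multiplication by $f$ is a contraction from
$L^{p'}$ to $L^{p_1'}$, so Lemma \ref{lem:width} for the exponent $p_1$ gives
$\cW(\|fv\|_{H^{-1/2}}^2)\le C$. The same holds for $g$. By \eqref{eq:codim}, an operator
of finite rank has a bounded counting function. Now \eqref{eq:pert} follows from
\eqref{eq:triangle} and
$$
|\langle B_0(fv),gv\rangle|\le\tfrac12\|B_0\|\left(\|fv\|_{H^{-1/2}}^2+\|gv\|_{H^{-1/2}}^2\right),
$$
where $B-B_0$ has finite rank.

If $fg=0$, we approximate $f$ and $g$ in $L^\rho$ by smooth functions $f_1,g_1$ with
disjoint supports. The operator $g_1Kf_1$ is smoothing, so $\|g_1Kf_1\|_e=0$. The
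remaining terms are arbitrarily small by \eqref{eq:pert}, and \eqref{eq:triangle}
concludes the proof.
\end{proof}

The following formula is related to the nonlinear Weyl laws of \cite{LMN,Maz}, which
also rest on a comparison with Euclidean cubes. We only need the upper limit, and for
this a rearrangement of cubes is enough.

\begin{Prop}\label{prop:weyl}
There is $\kappa\in(0,\infty)$ such that, for every bounded $w\ge0$ on $M$, the form
$q_w(v):=\langle K(wv),wv\rangle$ satisfies
$$
\cW(q_w)=\cW(-q_w)=\kappa\left(\int_Mw^{2n/\beta}\,dx\right)^\beta .
$$
\end{Prop}

\begin{proof}
\textbf{Step 1.} \textit{The flat model.}
For a cube $Q\subset\R^n$ let $q^0_Q(v):=\langle E*v,v\rangle$ on $L^{p'}(Q)$. We may view
$Q$ as a subset of a large flat torus. After a cut-off equal to $1$ near $Q$, convolution
with $E$ is a pseudodifferential operator of order $-1$ on this torus. So
$\kappa:=\cW(q^0_{[0,1]^n})$ is finite by Lemma \ref{lem:pert}.

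Since $E$ is odd, reflection in the centre of $Q$ changes the sign of $q_Q^0$. The
isometry $v\mapsto a^{-n/p'}v(\cdot/a)$ multiplies the form by $a^{n+1-2n/p'}=a^\beta$.
Hence
\begin{equation}\label{eq:flat}
\cW(\pm q_Q^0)=\kappa|Q|^\beta .
\end{equation}

To see that $\kappa>0$, choose $\xi\in\mathcal C_0^\infty((0,1)^n;\R^N)$ with
$\langle D_0\xi,\xi\rangle>0$. This is possible because the form is nonzero and changes
sign under reflection. Let $\xi_1,\dots,\xi_{j^n}$ be the translates of $\xi(j\,\cdot)$ in
the subcubes of side $1/j$. For $v=\sum t_lD_0\xi_l$ we have $E*v=\sum t_l\xi_l$, and so
$$
q^0_{[0,1]^n}(v)=c_1j^{1-n}\sum t_l^2,\qquad |v|_{p'}^2\le|v|_2^2=c_2j^{2-n}\sum t_l^2
$$
with $c_1,c_2>0$. Thus $\nu(c_2j/c_1,q^0_{[0,1]^n})\ge j^n$.

\textbf{Step 2.} \textit{Rearrangement into one cube.}
Let $\eps>0$ be small. We approximate $w$ by a positive continuous function and fill $M$,
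up to a set of small measure, with small coordinate cubes. This gives finitely many charts
$\varphi_i:O_i\to M$ with disjoint images, defined on open cubes $O_i$, together with
orthonormal frames and constants $0<w_i\le|w|_\infty+1$, such that
$$
\Big|w-\sum_iw_i1_{\varphi_i(O_i)}\Big|_\rho\le\eps,\qquad
|\Gamma_l(x)-\Gamma_l|\le\eps,\qquad|\varrho(x)-1|\le\eps\quad\text{on }O_i .
$$
Here $\varrho$ is the volume density. Put $a_i:=w_i^{2/\beta}$, and let $Q_\eps$ be the cube
centred at $0$ with volume $\sum_ia_i^n|O_i|$. Then
\begin{equation}\label{eq:vol}
|Q_\eps|\to\int_Mw^{2n/\beta}\,dx\quad\text{as }\eps\to0 .
\end{equation}
In particular, all the cubes $Q_\eps$ fit into one flat torus.

Cut $Q_\eps$ and the dilated cubes $a_iO_i$ by a fine grid. Since the total volumes agree,
the complete cells can be matched by translations, apart from cells of arbitrarily small
total volume. We obtain a disjoint union $U\subset Q_\eps$ of open cells and an embedding
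$\Phi:U\to M$, given on each cell by $\Phi(y)=\varphi_i(y/a_i+\mathrm{const})$ for some $i$.
If the grid is fine enough, there is $\chi\in\mathcal C_0^\infty(U)$, $0\le\chi\le1$, with
$$
|1_{Q_\eps}-\chi|_\rho\le\eps,\qquad|w-\tilde w|_\rho\le2\eps ,
$$
where $\tilde w:=w_i\,\chi\circ\Phi^{-1}$ on $\Phi(U)\cap\varphi_i(O_i)$ and $\tilde w:=0$
elsewhere.

\textbf{Step 3.} \textit{Comparison.}
The map $v\mapsto(a_i^{-n}\varrho)^{1/p'}\,v\circ\Phi$ is an isometry of $L^{p'}(\Phi(U))$
onto $L^{p'}(U)$. It transforms $q_{\tilde w}$ into $\langle Bv,v\rangle$, where $B$ is a
pseudodifferential operator of order $-1$ with kernel compactly supported in $U\times U$.
Since $w_i^2a_i^{-\beta}=1$, its principal symbol is
$$
w_i^2\chi^2(a_i^{-n}\varrho)^{-1/r}\Big(\mathrm{i}\,a_i\sum_l\Gamma_l(x)\eta_l\Big)^{-1}
=\chi^2\varrho^{-1/r}\Big(\mathrm{i}\sum_l\Gamma_l(x)\eta_l\Big)^{-1}.
$$
For $|\eta|=1$ this differs by at most $C\eps$ from the symbol of
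$B_0:v\mapsto\chi\,(E*(\chi v))$. Hence $\|B-B_0\|_e\le C\eps$ on the torus.

We now apply \eqref{eq:pert} three times: on $M$ to
$$
q_w(v)-q_{\tilde w}(v)=\langle K((w-\tilde w)v),(w+\tilde w)v\rangle,
$$
and on the torus to $\langle(B-B_0)v,v\rangle$ and to
$\langle B_0v,v\rangle-q^0_{Q_\eps}(v)$. In each case the absolute value of the form has
$\cW\le C\eps^n$, with $C$ independent of $\eps$. By \eqref{eq:triangle},
$$
\cW(\pm q_w)^{\frac1{n+1}}-\cW(\pm q^0_{Q_\eps})^{\frac1{n+1}}\to0\quad\text{as }\eps\to0 .
$$
The claim follows from \eqref{eq:flat} and \eqref{eq:vol}.
\end{proof}

\begin{Prop}\label{prop:A3}
Assume (D) and (P), and let $\bal(H_\tau)>0$. Then the condition in (A3) holds for
$q(v)=\langle K(wv),wv\rangle$, $w=|H|^{1/p}$ and $\sigma=\tau^{-2/p}$.
\end{Prop}

\begin{proof}
Write $q(v)=q(v_+)+q(v_-)+q_\times(v)$. By Lemma \ref{lem:pert} and Proposition
\ref{prop:weyl}, $\cW(|q_\times|)=0$ and
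$$
\cW_+:=\cW(q|_{X_+})=\kappa\Big(\int H_+^\gamma\Big)^\beta,\qquad
\cW_-:=\cW(-q|_{X_-})=\kappa\Big(\int H_-^\gamma\Big)^\beta .
$$
Since $\sigma^{-n}=\tau^{\gamma\beta}$, the assumption says that $\cW_+>\sigma^{-n}\cW_-$.
Choose $\eps\in(0,\sigma)$ with $(1+3\eps)^{-n}\cW_+>(\sigma-\eps)^{-n}\cW_-$. Then the
function
$$
m(s):=\nu\Big(\frac s{1+3\eps},q|_{X_+}\Big)-\nu\Big(\frac s{\sigma-\eps},-q|_{X_-}\Big)
-\nu\Big(\frac{2s}\eps,|q_\times|\Big)
$$
is unbounded above. It suffices to show that $i(\mathcal C_j(s))\ge d_j+m(s)$ for each $s$
and all large $j$.

Take a compact set $A$ in the unit sphere of $X_+$ that realizes the first term of $m(s)$.
As $P_j$ tends to the identity uniformly on $A$, for large $j$ the normalized image $A_j$ of
$P_jA$ satisfies $i(A_j)\ge i(A)$, and $sq\ge1+2\eps$ on $A_j$. The set
$$
\widehat A_j:=\{v\in V_j:\ \|v\|=1,\ v_+\in[0,\infty)A_j\cup\{0\}\}
$$
is the $d_j$-fold suspension of $A_j$. By (i3), $i(\widehat A_j)\ge i(A)+d_j$. Consider its
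compact symmetric subsets
\begin{align*}
Y_1&:=\{v\in\widehat A_j:\ -sq(v_-)\ge\eps\|v_+\|^2+(\sigma-\eps)\|v_-\|^2\},\\
Y_2&:=\{v\in\widehat A_j:\ -sq_\times(v)\ge\eps(\|v_+\|^2+\|v_-\|^2)\}.
\end{align*}
On $Y_1$ we have $v_-\ne0$, and the map $v\mapsto v_-/\|v_-\|$ shows that $i(Y_1)$ is at most
the second term of $m(s)$. Since $1=\|v\|^2\le2(\|v_+\|^2+\|v_-\|^2)$, the index of $Y_2$ is at
most the third term. For $v\in\widehat A_j\setminus(Y_1\cup Y_2)$ we add the three inequalities
and get
$$
sq(v)\ge(1+2\eps)\|v_+\|^2-2\eps\|v_+\|^2-\sigma\|v_-\|^2=\|v_+\|^2-\sigma\|v_-\|^2 .
$$
Thus $\widehat A_j\subset\mathcal C_j(s)\cup Y_1\cup Y_2$, and (i2) gives the required bound.
\end{proof}

For the Helmholtz equation a simpler count is available. Here we build $V_j$ from the
intersections of $\Omega_\pm$ with dyadic cubes.

\begin{Prop}\label{prop:A3helm}
Under (H1), the condition in (A3) holds for $q(v)=\langle\bR(wv),wv\rangle$ and every
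$\sigma>0$.
\end{Prop}

\begin{proof}
Take a ball $B$ that contains $\Omega_-$ and a unit dyadic cube meeting $\Omega_+$ in a set of
positive measure. Let $\zeta\in\mathcal C_0^\infty(\R^n)$ be equal to $1$ near $\overline B$.
By elliptic regularity, $\zeta(\bR-(1-\Delta)^{-1})\zeta$ maps $H^{-1}$ boundedly into $H^3$,
hence compactly into $H^1$. So there is a closed subspace $\mathcal H\subset H^{-1}$ of finite
codimension $m_0$ such that
$$
\langle\bR f,f\rangle\ge\tfrac12\|f\|_{H^{-1}}^2\qquad
\text{for }f\in\mathcal H\text{ supported in }\overline B .
$$
Given $k$, choose $j_0$ and a space $F\subset V_{j_0}^+$ of dimension $k+m_0$ whose elements are
supported in $B$.

There is $s$ such that $\|v_+\|^2\le\frac s2\|wv\|_{H^{-1}}^2$ for all $v\in F\oplus X_-$ with
$\sigma\|v_-\|^2\le\|v_+\|^2$. Otherwise we would find a bounded sequence with $\|v_+\|=1$ and
$wv\to0$ in $H^{-1}$. Its weak limit points vanish because $w>0$ on $\Omega$, which is
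impossible since $F$ is finite-dimensional.

For $j\ge j_0$, the space $\{v\in F\oplus V_j^-:wv\in\mathcal H\}$ has dimension at least
$d_j+k$, and $q\ge0$ on it. By the preceding estimate its unit sphere lies in $\mathcal C_j(s)$.
\end{proof}

\section{Boundedness of solutions}\label{sect:bounds}

\begin{Lem}\label{lem:A2}
If $p<2+\frac2n$, then the family \eqref{eq:fam2} satisfies (A2).
\end{Lem}

\begin{proof}
Let $v$ solve \eqref{eq:gal} and put $\psi:=K_\lambda(wv)$. The bound on $e_\theta(v)$ means that
$|\psi|_2\le C$, and elliptic regularity gives $\|\psi\|_{W^{1,p'}}\le C\|v\|$. By \eqref{eq:gal}
and the Gagliardo--Nirenberg inequality with $\vartheta:=\frac n{2r-n}\in(0,1)$,
$$
\|v\|^{\frac1{p-1}}=|\Psi_\theta(v)|_p=|P_j(w\psi)|_p
\le C\|\psi\|_{W^{1,p'}}^\vartheta|\psi|_2^{1-\vartheta}\le C\|v\|^\vartheta .
$$
The inequality $\vartheta<\frac1{p-1}$ is equivalent to $p<2+\frac2n$, so $\|v\|$ is bounded.
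\end{proof}

The next two lemmas remove the exceptional set of parameters.

\begin{Lem}\label{lem:ham}
Under the assumptions of Theorem \ref{th:ham}, let $\tau_j\to1$ and let $z_j$ be $T$-periodic
solutions of \eqref{eq:ham} with the coefficient $H_{\tau_j}$. If $\int_0^TH_{\tau_j}|z_j|^p\,dt$
is bounded, then $|z_j|_\infty$ is bounded.
\end{Lem}

\begin{proof}
Suppose that $m_j:=|z_j|_\infty\to\infty$. The functions $y_j:=z_j/m_j$ satisfy
$$
\dot y_j=JAy_j-m_j^{p-2}H_{\tau_j}|y_j|^{p-2}Jy_j .
$$
Both $B:=JA-AJ$ and $JB$ are symmetric matrices. Hence
$$
\frac d{dt}|y_j|^2=\langle By_j,y_j\rangle,\qquad
\frac d{dt}\langle JBy_j,y_j\rangle=-2m_j^{p-2}H_{\tau_j}|y_j|^{p-2}\langle By_j,y_j\rangle+O(1).
$$
By the first identity and Gronwall's inequality, along a subsequence $|y_j|$ converges uniformly
to a positive Lipschitz function $y$ with $\max y=1$. Moreover,
$\langle By_j,y_j\rangle\to(y^2)'$ weakly$^*$ in $L^\infty$.

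Dividing the second identity by $m_j^{p-2}$ and passing to the limit in distributions, we obtain
$Hy^{p-2}(y^2)'=0$. Since $H\ne0$ almost everywhere, $y\equiv1$. But then
$$
\int_0^TH_{\tau_j}|z_j|^p\,dt=m_j^p\left(\int_0^TH\,dt+o(1)\right)
$$
is unbounded, a contradiction.
\end{proof}

\begin{Lem}\label{lem:helm}
Assume (H1) and (H2). Let $\tau_j\to\tau>0$ and let $u_j$ solve \eqref{eq:helm} with $\tau_j$. If
$c_j:=\int H_{\tau_j}|u_j|^p\,dx$ is bounded, then $\int|H||u_j|^p\,dx$ is bounded.
\end{Lem}

\begin{proof}
Take a radial $\chi\in\mathcal C_0^\infty(B_{R+\delta})$ such that $0\le\chi\le1$, $\chi=1$ on
$B_R$, and $B':=\{\chi>\frac12\}$ is a ball. Since $u_j\in W^{2,p'}_{\rm loc}\subset H^1_{\rm loc}$,
we may test the differential equation with $\chi u_j$. This gives
$$
\int\chi|\nabla u_j|^2+\int(1-\chi)H|u_j|^p=c_j+\int\left(\omega^2\chi+\tfrac12\Delta\chi\right)u_j^2 .
$$
We have $(1-\chi)H\ge0$ everywhere, and $(1-\chi)H\ge\delta/2$ on $B_{R+\delta}\setminus B'$. By
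Young's inequality, the part of the last integral over $B_{R+\delta}\setminus B'$ is absorbed on the
left, up to a constant. Therefore
$$
\|u_j\|_{H^1(B')}\le C(1+m_j),\qquad m_j:=\|u_j\|_{L^2(B')} .
$$

Suppose that $m_j\to\infty$. Along a subsequence, $y_j:=u_j/m_j$ converges to some $y\ne0$, weakly in
$H^1(B')$ and strongly in $L^p(B')$. The left-hand side of
\begin{equation}\label{eq:blow}
-\Delta y_j-\omega^2y_j=m_j^{p-2}H_{\tau_j}|y_j|^{p-2}y_j
\end{equation}
is bounded in $H^{-1}(B')$, so $Hy=0$ in $B'$. In particular $y=0$ in $B'\setminus B_R$, and $y\in Y$.
The right-hand side of \eqref{eq:blow} vanishes when tested with elements of $Y$. Thus $\omega^2$ is an
eigenvalue of the Dirichlet form on $Y$, contrary to (H2).

Hence $u_j$ is bounded in $H^1(B')$. This bounds $\int H_-|u_j|^p$, and then the bound on $c_j$ controls
$\int H_+|u_j|^p$.
\end{proof}

\section{Existence of infinitely many solutions}\label{sect:existence}

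\begin{proof}[Proof of Theorem \ref{th:tau}]
Let $0<\tau_0<\tau_1$ and $\bal(H_{\tau_1})>0$. The family \eqref{eq:fam1} with
$\tau\in[\tau_0,\tau_1]$ satisfies (A1) and (A2) by Section \ref{sect:functional}, and (A3) by
Proposition \ref{prop:A3}. By Theorem \ref{th:abstract} and \eqref{eq:energy}, for almost every
$\tau\in[\tau_0,\tau_1]$ and every $k$ there is a solution of \eqref{eq:tau} with
\begin{equation}\label{eq:levels}
a_k\le\int H_\tau|\psi|^p\,dx\le b_k .
\end{equation}
Here $a_k\to\infty$, and $a_k,b_k$ do not depend on $\tau$. Countably many such intervals cover
$\{\tau:\bal(H_\tau)>0\}$.

On the set $\{\tau:\bal(H_\tau)<0\}$ we apply this result to $-D$, $-H$ and the parameter $1/\tau$.
Since $(-H)_{1/\tau}=-\tau^{-1}H_\tau$, multiplication by $\tau^{-1/(p-2)}$ turns the resulting
solutions into solutions of \eqref{eq:tau}, with energies tending to $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lambda}]
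Replacing $(D,\lambda,H)$ by $(-D,-\lambda,-H)$ if necessary, we assume that $\bal(H)>0$. Let $I$ be a
compact interval without eigenvalues of $D$. The family \eqref{eq:fam2} satisfies (A1) by Section
\ref{sect:functional} and (A2) by Lemma \ref{lem:A2}. Proposition \ref{prop:A3}, applied to
$D-\theta_0$ with $\tau=1$, gives (A3). So Theorem \ref{th:abstract} yields the solutions for almost
every $\lambda\in I$. The complement of the spectrum is a countable union of such intervals, and the
spectrum is a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ham}]
The operators $\pm\left(J\frac d{dt}+A\right)$ satisfy (D) on $\R/T\Z$, and $\bal(H)=\int_0^TH\,dt$.
After changing the signs of $J$, $A$ and $H$ if necessary, we have $\bal(H)>0$. Thus
\eqref{eq:levels} is available for almost every $\tau$ near $1$.

Fix $k$, and take $\tau_j\to1$ and solutions $z_j$ satisfying \eqref{eq:levels}. By Lemma \ref{lem:ham}
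they are uniformly bounded, and by the equation they are uniformly Lipschitz. A subsequence converges
uniformly to a solution $z$ of \eqref{eq:ham} with $\int_0^TH|z|^p\,dt\ge a_k$. Since $a_k\to\infty$,
the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:helm}]
By Section \ref{sect:functional} and Proposition \ref{prop:A3helm}, Theorem \ref{th:abstract} applies on
every compact interval of values $\tau>0$. This proves the first statement, together with the bounds
\eqref{eq:levels}.

Now assume (H2) and fix $\tau>0$ and $k$. Choose $\tau_j\to\tau$ and solutions $v_j$ of \eqref{eq:abs}
such that $u_j=\bR(wv_j)$ satisfies \eqref{eq:levels}. Since
$|v_j|^{p'}\le\max\{1,\tau_j^{p'}\}\,|H||u_j|^p$, Lemma \ref{lem:helm} shows that $v_j$ is bounded in
$X$. By the compactness of $w\bR w$, as in Step 3 of the proof of Theorem \ref{th:abstract}, a
subsequence converges in $X$. Its limit gives a solution $u$ of \eqref{eq:helm} with
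$\int H_\tau|u|^p\,dx\ge a_k$, and $a_k\to\infty$.
\end{proof}

\end{document}
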